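\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OP}{\mathcal{OP}}
\DeclareMathOperator{\DES}{DES}
\DeclareMathOperator{\RISE}{RISE}
\DeclareMathOperator{\bDES}{bDES}
\DeclareMathOperator{\MAK}{MAK}
\DeclareMathOperator{\rsb}{rsb}
\DeclareMathOperator{\Rev}{R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A simple proof of Kasraoui's theorem on descents, rises and dashed
patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kasraoui derived a family of strong Wilf-equivalences for dashed patterns,
and a symmetry of ordered set partitions, from one theorem: when comparable
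elements of a poset are allowed to commute, descent sets and rise sets have
the same distribution on every commutation class of words. We give a short,
self-contained bijective proof. One turns a word without descents into a word
without rises by exchanging adjacent letters, and copies each exchange on the
given word whenever the two letters are adjacent there. No normal form
theorem, inclusion-exclusion or involution principle is needed. We also
shorten Kasraoui's non-bijective proof to one paragraph.
\end{abstract}

\section{Introduction and main results}

The aim of this note is to simplify the proof of the main theorem of
Kasraoui~\cite{Ka}, which is Theorem~\ref{thm:key} below. We first state its
two principal applications. All three results are proved here in full
generality, and none of the proofs relies on a cited result.

\subsection{Wilf-equivalence of dashed patterns}

Let $\PP^*$ be the set of words on the positive integers. A \emph{factor} of
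a word is a contiguous subsequence. A \emph{dashed pattern} is a list
$p=\tau^{(1)}-\cdots-\tau^{(\ell)}$ of nonempty words of $\PP^*$. An
\emph{occurrence} of $p$ in $w$ is a choice, from left to right, of $\ell$
non-overlapping factors of $w$, of lengths
$|\tau^{(1)}|,\ldots,|\tau^{(\ell)}|$, whose concatenation is order
isomorphic to $\tau^{(1)}\cdots\tau^{(\ell)}$. We identify $p$ with the
statistic that counts its occurrences. Writing $\mathbf{r}\,w$ for the word
$w$ read backwards, put
\[
\Rev p=\tau^{(\ell)}-\cdots-\tau^{(1)},\qquad
\overline{p}=\mathbf{r}\,\tau^{(1)}-\cdots-\mathbf{r}\,\tau^{(\ell)}.
\]

For nonempty words $D$ and $D'$, write $D\ll D'$ if $\max D<\min D'$. This is
a strict partial order. The pattern $p$ is \emph{piecewise decreasing} if all
the $\tau^{(i)}$ are strictly decreasing. It is \emph{connected} if there is
no $i$ with $\tau^{(i)}\ll\tau^{(i+1)}$ or $\tau^{(i)}\gg\tau^{(i+1)}$.

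The \emph{descending runs} of a word are its maximal strictly decreasing
factors. Let $\W(\M)$ be the set of words whose multiset of descending runs
is $\M$. Consider a collection $\F\subseteq\PP^*$ in which the words of each
length $n$ form a finite set $\F_n$. It is \emph{run-complete} if it is a
union of sets $\W(\M)$, and \emph{reverse-complete} if it is stable under
$\mathbf{r}$. Permutations, words on a fixed finite alphabet, and
compositions of a fixed integer with parts in a fixed set have both
properties.

\begin{thm}[{\cite[Theorems 1.4 and 1.8]{Ka}}]\label{thm:wilf}
Let $p_1,\ldots,p_m$ be connected, piecewise decreasing patterns. Then
$(p_1,\ldots,p_m)$ has the same joint distribution as
\begin{itemize}
\item[(a)] $(\Rev p_1,\ldots,\Rev p_m)$ on every set $\W(\M)$;
\item[(b)] $(\Rev p_1,\ldots,\Rev p_m)$ on every $\F_n$, if $\F$ is
run-complete;
\item[(c)] $(\overline{p}_1,\ldots,\overline{p}_m)$ on every $\F_n$, if $\F$
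is run-complete and reverse-complete.
\end{itemize}
\end{thm}

\subsection{Ordered set partitions}

Let $\OP_n^k$ be the set of ordered partitions $\pi=B_1|\cdots|B_k$ of
$\{1,\ldots,n\}$ into $k$ nonempty blocks, each written as a decreasing word.
Put $\bDES(\pi)=\{i:B_i\gg B_{i+1}\}$. Let $\rsb\pi$ count the pairs $(x,B)$
in which $B$ is a block to the right of the block of $x$ and
$\min B<x<\max B$. Finally, let
\[
\MAK\pi=\rsb\pi+\sum_{j=1}^k(n-\max B_j),\qquad
\MAK'\pi=\rsb\pi+\sum_{j=1}^k(\min B_j-1).
\]

\begin{thm}[{\cite[Theorem 1.9]{Ka}}]\label{thm:op}
On $\OP_n^k$, the triple $(\MAK,\MAK',\bDES)$ has the same distribution as
$(\MAK',\MAK,\bDES)$.
\end{thm}

\subsection{The key result}

Let $(X,\le)$ be any poset and let $X^*$ be the set of words on $X$. A
\emph{swap} replaces a factor $ab$ of a word by $ba$, where $a<b$ or $a>b$.
The \emph{class} of a word consists of all the words reachable from it by
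swaps. The classes are the elements of the partially commutative monoid
$L(X,\le)$. For $w=w_1\cdots w_n$, the sets of \emph{descents} and of
\emph{rises} are
\[
\DES(w)=\{i:w_i>w_{i+1}\},\qquad \RISE(w)=\{i:w_i<w_{i+1}\}.
\]

\begin{thm}[{\cite[Theorems 1.10 and 3.2]{Ka}}]\label{thm:key}
The statistics $\DES$ and $\RISE$ are equidistributed on every class $C$.
That is, there is a bijection $\Phi:C\to C$ with $\RISE(\Phi w)=\DES(w)$ for
all $w\in C$.
\end{thm}

Kasraoui gave two proofs. The first quotes the theorem of Foata and
Randrianarivony~\cite{FoRa} that each class has exactly one word without
descents and exactly one without rises. It then applies inclusion-exclusion,
and it yields no explicit bijection. The second builds two signed sets, two
sign-reversing involutions and a sign-preserving bijection, and applies the
involution principle of Garsia and Milne~\cite{GaMi}. A direct bijection is
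given in~\cite{Ka} only for totally ordered $X$.

The proof in Section~\ref{sec:bij} is both self-contained and bijective. For
every poset and every class of words of length $n$, it gives $\Phi$ as a
fixed list of at most $\binom n2$ instructions of the form ``exchange $a$ and
$b$ if they are adjacent''. The idea is to measure descents against a
reference word of the class, and then to move the reference word one swap at
a time.

The two lemmas of this proof have precedents in the theory of linear
extensions, a class being the set of linear extensions of a heap~\cite{Vi}.
Lemma~\ref{lem:move} is a bijective form of Stanley's result that the
distribution of descent sets of linear extensions is independent of the
natural labeling~\cite[Theorem 3.13.1]{St}. Elizalde~\cite[Section 7.2]{El}
reproves that result by inclusion-exclusion and obtains a recursively defined
bijection. Up to conventions, Lemma~\ref{lem:ends} is the property of a
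greedy labeling established by Shareshian and Wachs~\cite[proof of Theorem
3.1]{ShWa}, following Chow~\cite{Ch}. The exchange itself is an involution of
Bender--Knuth type~\cite{BeKn}, akin to the descent-preserving map recalled
in~\cite[Section 3.2.1]{Ka}. Our contribution is a direct argument of a few
lines for each lemma, and the resulting bijection for Theorem~\ref{thm:key}.

In Section~\ref{sec:app} we deduce Theorems~\ref{thm:wilf} and~\ref{thm:op}
from Theorem~\ref{thm:key}. These deductions are Kasraoui's and are included
for completeness. Section~\ref{sec:proof}, which can be read first, proves
Theorem~\ref{thm:key}. Section~\ref{sec:end} contains a few remarks.

\section{The monoid $L(\B,\ll)$ and its applications}\label{sec:app}

\subsection{Words of blocks}

Let $\B$ be the set of nonempty strictly decreasing words of $\PP^*$, called
\emph{blocks}, with the strict order $\ll$. For
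$\pi=D_1|\cdots|D_k\in\B^*$, put $\Rev\pi=D_k|\cdots|D_1$. We have
$D_i\gg D_{i+1}$ exactly when the last letter of $D_i$ exceeds the first
letter of $D_{i+1}$. So $\pi$ has no descent if and only if $D_1,\ldots,D_k$
are the descending runs of the concatenation $D_1\cdots D_k$.

For a dashed pattern $p$, let $p[\pi]$ count the occurrences of $p$ in
$D_1\cdots D_k$ in which each factor lies inside one $D_i$, and no two
factors have the same index $i$. Clearly
\begin{equation}\label{eq:rev}
(\Rev p)[\Rev\pi]=p[\pi].
\end{equation}

\begin{prop}\label{prop:occ}
Let $p$ be connected and piecewise decreasing. Then $p[\pi]$ depends only on
the class of $\pi$. If $\pi$ has no descent, then $p[\pi]$ counts all the
occurrences of $p$ in the concatenation of its blocks.
\end{prop}

\begin{proof}
Suppose that two adjacent blocks each contain a factor of an occurrence
counted by $p[\pi]$. These are consecutive factors of the occurrence. Since
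$p$ is connected, the two blocks are not related by $\ll$ and cannot be
swapped. Hence a swap destroys no counted occurrence. Swaps are reversible,
so the first claim follows.

If $\pi$ has no descent, its blocks are the descending runs. Each factor of
an occurrence is decreasing, so it lies inside a run. If two factors lay in
the same run, then two consecutive ones would. They would be related by
$\gg$, which connectedness excludes.
\end{proof}

\subsection{Applications}

Let $\Phi:\B^*\to\B^*$ act on each class as in Theorem~\ref{thm:key}.

\begin{proof}[Proof of Theorem~\ref{thm:wilf}]
The arrangements of the multiset $\M$ form a set $\A\subseteq\B^*$ which is
a union of classes and is stable under $\Rev$. Concatenation identifies the
descent-free elements of $\A$ with $\W(\M)$. The map $\Phi$ sends them
bijectively to the rise-free elements of $\A$, and $\Rev$ sends these
bijectively back to the descent-free ones. By~\eqref{eq:rev} and
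Proposition~\ref{prop:occ},
\[
(\Rev p_i)[\Rev\Phi\pi]=p_i[\Phi\pi]=p_i[\pi]\qquad(1\le i\le m).
\]
The patterns $\Rev p_i$ are also connected and piecewise decreasing. So for
descent-free $\pi$, the two outer terms count all occurrences in the
corresponding words of $\W(\M)$. This proves (a).

Part (b) follows because $\F_n$ is a disjoint union of sets $\W(\M)$. For
(c), the map $\mathbf{r}$ permutes $\F_n$ and turns the occurrences of
$\Rev p_i$ into those of $\overline{p}_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
The set $\OP_n^k$ is a union of classes. If $\min B<x<\max B$, then $B$
cannot be swapped with the block of $x$. Thus $\rsb$, $\MAK$ and $\MAK'$ are
constant on classes, and $\Phi$ carries $(\MAK,\MAK',\bDES)$ to
$(\MAK,\MAK',\RISE)$. Now replace every element $x$ by $n+1-x$. This
involution of $\OP_n^k$ preserves $\rsb$, exchanges $\MAK$ with $\MAK'$, and
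exchanges $\RISE$ with $\bDES$.
\end{proof}

\section{Descent and rise sets in a class}\label{sec:proof}

We now prove Theorem~\ref{thm:key}. Fix a class $C$ of words of length $n$.

\subsection{A bijective proof}\label{sec:bij}

We may assume that no letter is repeated. Indeed, replace the $j$-th
occurrence of each letter $x$ by $(x,j)$, and declare $(x,j)<(y,k)$ exactly
when $x<y$. Equal letters are never swapped, so this numbering respects
swaps, descents and rises.

For $u,w\in C$, define the descent set of $w$ \emph{relative to $u$} by
\[
D_u(w)=\{i: w_{i+1}\text{ is to the left of }w_i\text{ in }u\}.
\]
For distinct comparable letters $a$ and $b$, let $t_{ab}$ be the involution
of $C$ that exchanges $a$ and $b$ in a word if they are adjacent, and
otherwise does nothing.

\begin{lem}\label{lem:move}
If $u'$ comes from $u\in C$ by a swap of $a$ and $b$, then
$D_{u'}(t_{ab}w)=D_u(w)$ for all $w\in C$.
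\end{lem}

\begin{proof}
If $a$ and $b$ are not adjacent in $w$, then $t_{ab}w=w$, and $u$ and $u'$
agree on the order of every two adjacent letters of $w$. If they are
adjacent, then $(u',t_{ab}w)$ is the pair $(u,w)$ with the names $a$ and $b$
exchanged, and $D_u(w)$ does not depend on the names of the letters.
\end{proof}

\begin{lem}\label{lem:ends}
If $u\in C$ has no descent, then $D_u(w)=\DES(w)$ for all $w\in C$.
\end{lem}

\begin{proof}
Incomparable letters keep their relative order throughout $C$. So if $w_i$
and $w_{i+1}$ are incomparable, then $i$ is in neither set. If they are
comparable, we must show that the smaller one comes first in $u$. It is
therefore enough to prove that if $a>b$ and $a$ is to the left of $b$ in $u$,
then $a$ and $b$ are not adjacent in $w$.

The factor of $u$ from $a$ to $b$ has no descent. Take a shortest
descent-free subsequence $c_0c_1\cdots c_k$ of $u$ with $c_0=a$ and $c_k=b$.
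Then $k\ge2$, because $a>b$. Deleting either letter of a rise $y<z$ from a
descent-free word leaves it descent-free, since $x>z$ implies $x>y$, and
$y>x$ implies $z>x$. A rise of $c_0\cdots c_k$ would involve a letter other
than $c_0$ and $c_k$, which we could delete. So there is no rise either.
Thus $c_j$ and $c_{j+1}$ are incomparable for every $j$, and
$c_0,c_1,\ldots,c_k$ appear in this order in $w$. In particular, $c_1$
separates $a$ from $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Swapping a descent lowers by one the number of pairs $i<j$ with $w_i>w_j$,
so $C$ contains a word $u$ without descents. In the same way, by repeatedly
swapping rises we get from $u$ to a word $v$ without rises, in
$m\le\binom n2$ steps. Let $\{a_1,b_1\},\ldots,\{a_m,b_m\}$ be the pairs
swapped, in order, and define the bijection
\[
\Phi=t_{a_mb_m}\circ\cdots\circ t_{a_1b_1}:C\to C.
\]
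Lemma~\ref{lem:ends} gives $D_u=\DES$. Applied to the dual order, which has
the same classes, it gives $D_v=\RISE$. Using Lemma~\ref{lem:move} once for
each swap, we conclude that
\[
\RISE(\Phi w)=D_v(\Phi w)=D_u(w)=\DES(w).\qedhere
\]
\end{proof}

\subsection{Illustration}

Let $X=\{1,2,3,x,y\}$, where $1<2<3$ and $x,y$ are incomparable elements
above $3$. The word $w=1x32y$ has descent set $\{2,3\}$. In its class,
$u=123xy$ becomes $v=xy321$ by swapping successively the pairs
\[
12,\quad 13,\quad 1x,\quad 1y,\quad 23,\quad 2x,\quad 2y,\quad 3x,\quad 3y.
\]
When this list is run on $w$, three of the pairs are adjacent at their turn:
\[
1x32y\ \xrightarrow{\,t_{1x}\,}\ x132y\ \xrightarrow{\,t_{23}\,}\ x123y\
\xrightarrow{\,t_{3y}\,}\ x12y3.
\]
The result $\Phi w=x12y3$ has rise set $\{2,3\}$.

\subsection{A proof by counting}

If no explicit bijection is wanted, there is an even shorter argument,
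independent of Section~\ref{sec:bij}. Both of its ingredients are
in~\cite{Ka}, which does not combine them: the reversal is the map $F$ used
there inside the involution principle, and the inversion over subsets comes
from the first proof. Summing over supersets instead of subsets makes the
theorem of Foata and Randrianarivony unnecessary.

\begin{proof}[Second proof of Theorem~\ref{thm:key}]
Let $d(S)$ and $r(S)$ count the words of $C$ with descent set $S$ and with
rise set $S$, respectively. Given $T\subseteq\{1,\ldots,n-1\}$, cut each word
after every position not in $T$. Then $T\subseteq\DES(w)$ means that all the
pieces are strictly decreasing, and $T\subseteq\RISE(w)$ that they are all
strictly increasing. The letters of such a piece form a chain, so the piece
can be reversed by swaps. Reversing all the pieces therefore shows that
$\sum_{S\supseteq T}d(S)=\sum_{S\supseteq T}r(S)$ for every $T$. Downward
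induction on $|T|$ gives $d(T)=r(T)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{On the bijection $\Phi$}

Section~\ref{sec:bij} uses only the existence of $u$ and $v$. Their
uniqueness, which is the theorem of Foata and Randrianarivony, comes as a
by-product: if $w\in C$ has no descent, then $D_u(w)=\emptyset$ by
Lemma~\ref{lem:ends}, so $w=u$. Consequently, the bijection of $\W(\M)$ in
the proof of Theorem~\ref{thm:wilf} involves no choice. It is the
transformation of Clarke, Steingr\'{\i}msson and Zeng~\cite{ClStZe}, as
described in~\cite[Section 3.2.3]{Ka}.

On other words, $\Phi$ can depend on the sequence of swaps chosen for the
class. For the chain $1<2<3$, the sequences $12,13,23$ and $23,13,12$ send
$132$ to $312$ and to $213$, respectively. In general $\Phi$ cannot be an
involution: on the class $\{112,121,211\}$, the only bijection taking $\DES$
to $\RISE$ is the cycle $112\mapsto211\mapsto121\mapsto112$.

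\subsection{Linear extensions}

The proof of Lemma~\ref{lem:move} applies unchanged to the linear extensions
of any finite poset $Q$, viewed as words, where a swap now exchanges adjacent
elements that are incomparable in $Q$. In this setting $D_u(w)$ is the
descent set of $w$ for the natural labeling given by $u$. Any two linear
extensions are joined by swaps. Indeed, if they differ, then two adjacent
elements of the first appear in the opposite order in the second. These
elements are incomparable, and swapping them reduces the number of
disagreements. So for any two natural labelings of $Q$, a product of at most
$\binom{|Q|}{2}$ involutions $t_{ab}$ carries one descent set statistic to
the other. This is a non-recursive alternative to the bijection
of~\cite[Section 7.2]{El}.

\end{document}
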